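\documentclass[a4paper, reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{repeated}[1]
 {\par\medskip\noindent\textbf{Theorem \ref{#1}, repeated.}\itshape}{\par\medskip}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\MM}{\mathfrak{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\cat}{{}^\frown}
\newcommand{\sq}[1]{\langle #1\rangle}
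\renewcommand{\phi}{\varphi}

\title{Positive indiscernibles without thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that str-trees, str$_0$-trees, arrays and s-trees of any ordinal height have the modelling property in every positive theory. This removes the thickness assumption from Kamsma's modelling theorems. The same holds for the Ne\v{s}et\v{r}il--R\"odl classes of ordered hypergraphs. In contrast with full first-order logic, the Ramsey property does not suffice: we give one counterexample in a finite relational language and another for a thick theory. For indexing structures in a finite relational language the exact replacement is a Ramsey property for greedy colourings. As an application, an arbitrary positive theory has $k$-$\TP_2$ for some $k$ iff it has $2$-$\TP_2$, and it has $\TP$ iff it has $\TP_1$ or $\TP_2$.
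\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A modelling theorem replaces a family of parameters by an indiscernible family with the same indexing structure, keeping every formula that held uniformly in the original. In full first-order logic such theorems are available for trees and arrays \cite{KKS,TT}. More generally, Scow showed that an ordered structure in a finite relational language has the modelling property iff its age is a Ramsey class \cite{Sco}. See \cite{MP} for other languages and \cite{Por} for continuous logic.

In positive logic, Dobrowolski and Kamsma proved a modelling theorem for s-trees \cite{DK}, and Kamsma proved modelling theorems for str-trees, str$_0$-trees and arrays \cite{Kam}. All of these assume that the theory is thick, so that indiscernibility is type-definable. In \cite[Section 4]{Kam} it is considered unlikely that this assumption can be dropped.

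The closest results that do not need thickness come from non-elementary model theory. Boney showed that convexly ordered equivalence relations and trees of height $\omega$ with named levels are Erd\H{o}s--Rado classes \cite[Proposition 3.21, Corollary 5.12]{Bon}. From this one can deduce modelling for arrays and for s-trees of height $\omega$. The route to str-trees passes through s-trees of very large height, and Boney notes that he knows of no results beyond height $\omega$.

We remove thickness from all these theorems. The idea is to extend the EM-type to a maximal one, and to prove that a maximal EM-type is complete. This can be checked for one shape of tuple at a time, so indiscernibility never has to survive a compactness argument. What remains is a partition property for colourings that can be constructed greedily.

\textbf{Main results.} The modelling property is defined in Definition \ref{def:modelling}, using EM-basing exactly as in \cite{Kam}.

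\begin{theorem}[tree and array modelling]\label{thm:trees}
The s-tree $\omega^{<\theta}$ for any ordinal $\theta$, the str-tree $\omega^{<\omega}$, the str$_0$-tree $\omega^{<\omega}$ and the array $\omega\times\omega$ have the modelling property in every positive theory.
\end{theorem}

For s-trees it is essential that the levels are well-ordered (Example \ref{ex:illfounded}). The next theorem covers ordered graphs and hypergraphs, ordered $K_n$-free graphs, all other Ne\v{s}et\v{r}il--R\"odl classes, and ordered metric spaces with distances in $\{1,\dots,d\}$ (see Definition \ref{def:obstacles} and Example \ref{ex:obstacles}).

\begin{theorem}[hypergraph modelling]\label{thm:hyper}
If the age of an ordered relational structure $I$ is an amalgamation class with bounded obstacles, then $I$ has the modelling property in every positive theory.
\end{theorem}

One might now expect Scow's theorem to hold in positive logic. It does not.

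\begin{theorem}\label{thm:counter}
There are indexing structures with the Ramsey property that fail the modelling property in some positive theory $T$. We can arrange either one of the following: (i) the indexing structure has a finite relational language; (ii) $T$ is thick.
\end{theorem}

The Ramsey property does suffice for Hausdorff theories (Proposition \ref{prop:hausdorff}). For arbitrary theories its place is taken by the property in Definition \ref{def:rule}.

\begin{theorem}\label{thm:greedy}
If $I$ has the greedy Ramsey property then it has the modelling property in every positive theory. The converse holds if $I$ realises finitely many quantifier-free $n$-types for each $n$.
\end{theorem}

Finally, we give an application. Its first assertion is \cite[Theorem 1.4]{Kam} without thickness. The second is Shelah's dichotomy \cite[Theorem III.7.11]{She90}, which in positive logic was known for thick theories and with the weaker property $\mathsf{SOP}_1$ in place of $\TP_1$ \cite{DGK}.

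\begin{theorem}\label{thm:tp}
Let $T$ be any positive theory. If $\phi(x,y)$ has $k$-$\TP_2$ then some conjunction of instances of $\phi$ has $2$-$\TP_2$. Furthermore, $T$ has $\TP$ iff it has $\TP_1$ or $2$-$\TP_2$.
\end{theorem}

\section{Preliminaries}
We refer to \cite{BY,BYP} for background. \emph{Positive formulas} are built from atomic ones with $\wedge,\vee,\top,\bot,\exists$. A \emph{positive theory} consists of sentences $\forall x(\phi(x)\to\psi(x))$ with $\phi,\psi$ positive. A \emph{negation} of $\phi$ is a positive formula that contradicts $\phi$ modulo the theory. A model is \emph{positively closed} (p.c.) if every tuple that fails a positive formula satisfies a negation of it.

We work in a monster model $\MM$ of a theory $T$ with the joint continuation property. It is p.c., and it realises every small finitely satisfiable set of positive formulas. A \emph{type} over $C$ is the set of positive formulas over $C$ that hold of some tuple in $\MM$, and $a\equiv_C b$ denotes equality of types.

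\begin{fact}\label{fact:pc}
Let $T_0$ be a positive theory.
\begin{enumerate}
\item Every model of $T_0$ maps homomorphically to a p.c.\ model of $T_0$ that is a monster model of some $T\supseteq T_0$.
\item If adding a tuple to a relation $R$ of a p.c.\ model of $T_0$ gives a model of $T_0$, then the tuple was already in $R$.
\end{enumerate}
\end{fact}

The first item is standard. The second holds because the tuple cannot satisfy a negation of $R$.

\begin{definition}
We call $T$ \emph{thick} if being an indiscernible sequence is type-definable. We call $T$ \emph{Hausdorff} if for any distinct types $q(x),q'(x)$ there are $\phi\notin q$ and $\phi'\notin q'$ with $\MM\models\forall x(\phi(x)\vee\phi'(x))$.
\end{definition}

The Hausdorff property passes from types over $\emptyset$ to types over parameters, by treating the parameters as variables.

\begin{fact}[Erd\H{o}s--Rado]
For all $n<\omega$ and all cardinals $\kappa,\mu$, every large enough $\lambda$ satisfies $\lambda\to(\mu)^n_\kappa$. Also, $(2^{\aleph_0})^+\to(\omega)^2_\omega$.
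\end{fact}

\noindent\textbf{Conventions.}
\begin{itemize}
\item Formulas and theories are positive, and ``consistent'' means finitely satisfiable in $\MM$. The tuples in an indexed family all have the same length. For $s=(i_1,\dots,i_n)$ we abbreviate $a_{i_1}\dots a_{i_n}$ to $a_s$.
\item A \emph{shape} is the complete quantifier-free type of a non-empty finite tuple of indices. We write $\Delta(J)$ for the set of realisations of the shape $\Delta$ in $J$.
\item Only the shapes in an indexing structure matter. We may therefore give it the language with one relation $R_\Delta$ for each shape it realises, and we always do so if it has function symbols. Thus every subset is a substructure.
\item Permuting or repeating entries never affects our arguments. So in an ordered structure we may consider only increasing tuples, which we identify with finite sets.
\end{itemize}

\section{Generalised indiscernibles}
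\begin{definition}\label{def:modelling}
A family $(b_i)_{i\in I}$ is \emph{indiscernible over $C$} if $b_s\equiv_C b_t$ whenever $s$ and $t$ have the same shape. It is \emph{EM-based} on $(a_i)_{i\in I}$ over $C$ if, for every shape $\Delta$, each formula over $C$ that holds of $a_s$ for all $s\in\Delta(I)$ also holds of $b_s$ for all $s\in\Delta(I)$. It is \emph{based} on $(a_j)_{j\in J}$ over $C$ if for each finite tuple $s$ in $I$ there is $t$ in $J$ of the same shape with $b_s\equiv_C a_t$.

We say that $I$ has the \emph{modelling property in $T$} if for all small $C$ and all $(a_i)_{i\in I}$ some $(b_i)_{i\in I}$ is indiscernible over $C$ and EM-based on $(a_i)_{i\in I}$ over $C$.
\end{definition}

\begin{definition}
A \emph{scheme} for $I$ over $C$ is a set $p$ of pairs $(\Delta,\phi)$, where $\Delta$ is the shape of an $n$-tuple in $I$ and $\phi(x_1,\dots,x_n)$ is a formula over $C$. We put
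\[
p[J]=\{\phi(x_s):(\Delta,\phi)\in p,\ s\in\Delta(J)\}
\]
and call $p$ \emph{consistent} if $p[I]$ is consistent.
\end{definition}

The formulas that hold uniformly in $(a_i)_{i\in I}$ form a consistent scheme. By Zorn's lemma it extends to a maximal consistent scheme $p$, and any realisation of $p[I]$ is EM-based on $(a_i)_{i\in I}$. Our aim is to show that such a realisation is indiscernible.

Call an isomorphism-closed class of relational structures \emph{local} if a structure belongs to it exactly when all its finite substructures do. The main example is the class $\K(I)$ of structures whose finite substructures embed in $I$. If $p$ is consistent then so is $p[J]$ for every $J\in\K(I)$.

\begin{definition}\label{def:rule}
Let $\K$ be a local class, $\Delta$ a shape realised in $\K$ and $\Psi$ a set of colours. A \emph{colouring} of $J\in\K$ is a partial map $\Delta(J)\to\Psi$. A \emph{rule} for $\Delta$ on $\K$ declares certain colourings \emph{legal}, subject to the following.
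\begin{enumerate}[label=(R\arabic*)]
\item The empty colouring is legal on every $J\in\K$.
\item If $c$ is legal on $J$ and $f:J'\to J$ is an embedding, then every restriction of $c\circ f$ is legal on $J'$.
\item A colouring is legal if its restriction to every finite substructure is legal.
\item If $c$ is legal on $J$ and $s\in\Delta(J)$, then $c$ has a legal extension defined at $s$.
\end{enumerate}
A colour is \emph{good for $J$} if the total colouring of $J$ with that constant value is legal. It is \emph{good} if it is good for all (equivalently, all finite) $J\in\K$. We call $\Delta$ \emph{greedy Ramsey in $\K$} if every rule for $\Delta$ on $\K$, with any set of colours, has a good colour. We say that $I$ has the \emph{greedy Ramsey property} if every shape realised in $I$ is greedy Ramsey in $\K(I)$.
\end{definition}

By (R2) and (R3) the union of a chain of legal colourings is legal. So (R4) says that colouring the tuples one at a time never gets stuck.

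\begin{lemma}\label{lem:maximal}
Let $p$ be a maximal consistent scheme for $I$ over $C$ and let $\Delta$ be greedy Ramsey in $\K(I)$. Then $\{\Delta\}\times q\subseteq p$ for some type $q$ over $C$.
\end{lemma}
\begin{proof}
The colours are the types over $C$ in the appropriate variables. Declare $c$ legal on $J$ if
\[
\Sigma=p[J]\cup\{\phi(x_s):s\in\operatorname{dom}(c),\ \phi\in c(s)\}
\]
is consistent. Then (R1)--(R3) are immediate. For (R4), take all finite conjunctions from $\Sigma$ and existentially quantify the variables outside $x_s$. This gives a small consistent set, and the type of any realisation is a legal colour for $s$.

Let $q$ be a good colour. Then $p\cup(\{\Delta\}\times q)$ is a consistent scheme, so it equals $p$.
\end{proof}

\begin{repeated}{thm:greedy}
If $I$ has the greedy Ramsey property then it has the modelling property in every positive theory. The converse holds if $I$ realises finitely many quantifier-free $n$-types for each $n$.
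\end{repeated}
\begin{proof}
The first statement follows by applying Lemma \ref{lem:maximal} to every shape.

For the converse, fix a rule for $\Delta$ on $\K(I)$. Use the relations $R_\Gamma$ for the shapes $\Gamma$ of $I$, and a relation $P_\gamma$ for each colour $\gamma$. Let $T_0$ express the following.
\begin{itemize}
\item Each $n$-tuple satisfies exactly one of the finitely many $n$-ary $R_\Gamma$, and then its subtuples, equalities and inequalities are as $\Gamma$ prescribes.
\item The $P_\gamma$ are disjoint subsets of $R_\Delta$.
\item No illegally coloured finite structure occurs.
\end{itemize}
This is a positive theory, and its models are the members of $\K(I)$ with a legal colouring. Map $I$, with the empty colouring, to a monster $\MM$ as in Fact \ref{fact:pc}(i), and let $a_i$ be the image of $i$. By (R4) and Fact \ref{fact:pc}(ii) every tuple in $\Delta(\MM)$ has a colour. Let $(b_i)_{i\in I}$ be indiscernible and EM-based on $(a_i)_{i\in I}$. Then $i\mapsto b_i$ preserves shapes, and all $b_s$ with $s\in\Delta(I)$ have the same colour. By (R2) this colour is good for $I$, and hence good.
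\end{proof}

In a disjoint union $I_1\sqcup\dots\sqcup I_k$ we name the summands by unary predicates and add no relations between them.

\begin{lemma}[Product lemma]\label{lem:product}
If $\Delta_i$ is greedy Ramsey in $\K(I_i)$ for $1\le i\le k$, then the shape with realisations $\Delta_1(I_1)\times\dots\times\Delta_k(I_k)$ is greedy Ramsey in $\K(I_1\sqcup\dots\sqcup I_k)$.
\end{lemma}
\begin{proof}
We may assume $k=2$. Fix a rule. Call a colouring $c$ of $J_1\in\K(I_1)$ \emph{admissible} if $\hat c:(s,t)\mapsto c(s)$ is legal on $J_1\sqcup J_2$ for all $J_2\in\K(I_2)$. It is enough to show that admissibility is a rule, because a good colour for it is good for the original rule. Only (R4) needs an argument.

Let $c$ be admissible and undefined at $s\in\Delta_1(J_1)$. Call a colouring $d$ of $J_2$ \emph{compatible} if $\hat c$ together with $(s,t)\mapsto d(t)$ is legal on $J_1\sqcup J_2$. This is a rule on $\K(I_2)$: (R1) is the admissibility of $c$, and (R2)--(R4) are inherited. If $\gamma$ is a good colour for it then $c\cup\{(s,\gamma)\}$ is admissible.
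\end{proof}

\section{The tree and array modelling theorems}
\begin{definition}[{\cite{KKS,Kam}}]
On $\lambda^{<\theta}$ we have the initial segment relation $\unlhd$, the meet $\wedge$, the lexicographic order $<_\lex$ and the level $\ell(\eta)=\operatorname{dom}(\eta)$. The \emph{str$_0$-tree} has language $\{\unlhd,\wedge,<_\lex\}$. The \emph{str-tree} also has the relation $\ell(\eta)<\ell(\nu)$, while the \emph{s-tree} instead has a predicate for each level. The \emph{array} is $\omega\times\omega$ with $(i,j)<_1(i',j')$ iff $i<i'$, and $(i,j)<_2(i',j')$ iff $i=i'$ and $j<j'$.
\end{definition}

The s-shape of $(\eta_1,\dots,\eta_n)$ amounts to the levels $\ell(\eta_i\wedge\eta_j)$ together with the lexicographic order of the $\eta_i$. It determines the str-shape, which determines the str$_0$-shape. For infinite $\lambda$, the s-trees $\lambda^{<\theta}$ and $\omega^{<\theta}$ realise the same shapes. We use two results of Kamsma that hold in every positive theory.

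\begin{fact}[{\cite[Theorems 4.8 and 4.10]{Kam}}]\label{fact:basing}
Let $\theta=\beth_{(2^{|T|+|C|+\kappa})^+}$ and work over $C$.
\begin{enumerate}
\item For every s-indiscernible tree of $\kappa$-tuples indexed by $\omega^{<\theta}$ there is an str-indiscernible tree indexed by $\omega^{<\omega}$ that is str-based on it.
\item For every str-indiscernible tree indexed by $\omega^{<\omega}$ there is an str$_0$-indiscernible tree indexed by $\omega^{<\omega}$ that is str$_0$-based on it.
\end{enumerate}
\end{fact}

Our task is thus to find tall s-indiscernible trees. We start with a single level, which is where the well-ordering of the levels is used.

\begin{lemma}\label{lem:level}
Let $\lambda>\kappa$ be infinite cardinals. If level $\alpha$ of the s-tree $\lambda^{<\theta}$ is partitioned into at most $\kappa$ pieces, then there is one piece into which every finite subset of that level embeds.
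\end{lemma}
\begin{proof}
Call $Z\subseteq\lambda^\alpha$ \emph{thin at $\beta<\alpha$} if $\{\eta(\beta):\eta\in Z,\ \eta|_\beta=\sigma\}$ is finite for every $\sigma\in\lambda^\beta$. No $\kappa$ thin sets cover $\lambda^\alpha$. Indeed, we build a node outside all of them by recursion, avoiding at step $\beta$ the at most $\kappa$ values allowed by those sets that are thin at $\beta$. So some piece $Y$ is not covered by finitely many thin sets.

Let $B\subseteq\lambda^\alpha$ be finite and let $\beta_1<\dots<\beta_m$ be the levels of the meets of distinct members of $B$. Put $Y_m=Y$, and let $Y_{i-1}$ consist of those $\eta\in Y_i$ for which
\[
\{\nu(\beta_i):\nu\in Y_i,\ \nu|_{\beta_i}=\eta|_{\beta_i}\}
\]
is infinite. Each $Y_i\setminus Y_{i-1}$ is thin at $\beta_i$, so there is $\eta_\emptyset\in Y_0$. Given $\eta_u\in Y_{i-1}$ with $u\in\omega^{i-1}$, choose $\eta_{u\cat\sq j}\in Y_i$ for $j<\omega$, extending $\eta_u|_{\beta_i}$ and with values at $\beta_i$ strictly increasing in $j$. If $u,v\in\omega^m$ first differ in their $i$th entry, then $\eta_u$ and $\eta_v$ first differ at $\beta_i$, and in the same direction. So $B$ embeds in $\{\eta_u:u\in\omega^m\}\subseteq Y$.
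\end{proof}

\begin{proposition}\label{prop:stree}
For every ordinal $\theta$, the s-shape $\Delta$ of any meet-closed tuple in $\omega^{<\theta}$ is greedy Ramsey in $\K(\omega^{<\theta})$.
\end{proposition}
\begin{proof}
We use induction on the number of nodes in the tuple, for all $\theta$ at once. List the tuple as its least node, of level $\alpha$ say, followed by $k\geq 0$ non-empty groups in lexicographic order, one for each immediate successor of the least node that lies below some entry. Each group is meet-closed and smaller than the whole tuple. Let $\Delta_1,\dots,\Delta_k$ be their shapes.

Fix a rule with at most $\kappa\geq\aleph_0$ colours. Choose $\lambda>\kappa$ with $\lambda\to(\omega)^k_\kappa$, and put $J=\lambda^{<\theta}$. For $\rho\in\lambda^\alpha$ and $\bar\jmath=(j_1<\dots<j_k)$ in $\lambda$, the \emph{block} $(\rho,\bar\jmath)$ is the set of tuples in $\Delta(J)$ that start with $\rho$ and have their $i$th group in the cone $J_i=\{\eta:\rho\cat\sq{j_i}\unlhd\eta\}$. The blocks partition $\Delta(J)$.

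\emph{Claim.} There is a total legal colouring of $J$ that is constant on each block.

We colour the blocks one at a time, taking unions at limits. If $k=0$ then blocks are singletons and (R4) suffices. Otherwise let $c$ be the colouring so far, and let $(\rho,\bar\jmath)$ be the next block, with cones $J_1,\dots,J_k$. After renaming levels each $J_i$ is an s-tree $\lambda^{<\theta'}$. So by induction $\Delta_i$ is greedy Ramsey in $\K(J_i)$.

Given $U=U_1\sqcup\dots\sqcup U_k$ with $U_i\in\K(J_i)$, form $J[U]$ from $J$ by replacing each $J_i$ by $U_i$. To compute the shape of a finite tuple in $J[U]$, embed its part in each $U_i$ into $J_i$ and take the shape in $J$. The result does not depend on the embeddings, because all nodes of $J_i$ have the same meet with, and the same order relation to, any given node outside $J_i$. So $J[U]\in\K(\omega^{<\theta})$, and $\Delta(J[U])$ splits into blocks with the same labels as before. Colour these blocks as $c$ does. The resulting colouring $c_U$ is legal by (R2) and (R3).

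In $J[U]$ the block $(\rho,\bar\jmath)$ is $\{\rho\}\times\Delta_1(U_1)\times\dots\times\Delta_k(U_k)$. The partial colourings $d$ of this product for which $c_U\cup d$ is legal form a rule on $\K(J_1\sqcup\dots\sqcup J_k)$. By Lemma \ref{lem:product} it has a good colour, and we give this colour to the block. This proves the claim.

Let $c(\rho,\bar\jmath)$ be the colours of the blocks. For each $\rho\in\lambda^\alpha$ choose an infinite $H_\rho\subseteq\lambda$ and a colour $\gamma_\rho$ such that $c(\rho,\bar\jmath)=\gamma_\rho$ for all $\bar\jmath$ from $H_\rho$. By Lemma \ref{lem:level} there is $\gamma$ such that every finite subset of $\lambda^\alpha$ embeds in $Y=\{\rho:\gamma_\rho=\gamma\}$. We show that $\gamma$ is good.

Let $B\subseteq J$ be finite. Enlarge it so that each of its nodes is comparable with a node of $B\cap\lambda^\alpha$. Take an embedding $f:B\cap\lambda^\alpha\to Y$, and extend it to $B$ by
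\[
f(\rho|_\beta)=f(\rho)|_\beta,\qquad f(\rho\cat\sq j\cat\nu)=f(\rho)\cat\sq{h_\rho(j)}\cat\nu,
\]
where $h_\rho$ maps the finitely many relevant $j$ increasingly into $H_{f(\rho)}$. Then $f$ preserves $<_\lex$ and levels of meets, so it is an embedding. Every tuple in $\Delta(f(B))$ has colour $\gamma$, so $\gamma$ is good for $B$ by (R2).
\end{proof}

\begin{repeated}{thm:trees}
The s-tree $\omega^{<\theta}$ for any ordinal $\theta$, the str-tree $\omega^{<\omega}$, the str$_0$-tree $\omega^{<\omega}$ and the array $\omega\times\omega$ have the modelling property in every positive theory.
\end{repeated}
\begin{proof}
Tuples with the same s-shape have meet closures with the same s-shape. So the statement for s-trees follows from Lemma \ref{lem:maximal} and Proposition \ref{prop:stree}.

Let $p$ be the scheme over $C$ of a given str-tree of $\kappa$-tuples, and let $\theta$ be as in Fact \ref{fact:basing}. The str-trees $\omega^{<\theta}$ and $\omega^{<\omega}$ realise the same shapes, so $p[\omega^{<\theta}]$ has a realisation. Apply s-modelling to it. As s-shapes determine str-shapes, we get a realisation of $p[\omega^{<\theta}]$ that is s-indiscernible over $C$. Fact \ref{fact:basing}(i) gives an str-indiscernible tree that is str-based on this one, and which therefore realises $p[\omega^{<\omega}]$.

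For str$_0$-trees, apply str-modelling and then Fact \ref{fact:basing}(ii). Both steps preserve any formula that holds of all tuples of a given str$_0$-shape.

Finally, identify $(i,j)$ with the node $\sq{i,j}$ of $\omega^{<3}$. Two tuples have the same array shape iff they have the same s-shape. So we can place arbitrary parameters at levels $0$ and $1$ and apply s-modelling.
\end{proof}

\begin{example}\label{ex:illfounded}
Modelling can fail when the named levels are not well-ordered. Let $X$ be the set of finitely supported functions $\omega\to\omega$. Order two functions by their values at the last place where they differ, and let $E_n(u,v)$ mean that $u$ and $v$ agree from $n$ onwards. This is the set of leaves of the tree $\mathcal T_\omega$ from \cite{KR}.

Let $T_0$ say that $E_0\subseteq E_1\subseteq\dots$ are equivalence relations, that $D_n$ is disjoint from $E_n$, and that $P(x)\wedge P(y)\wedge E_n(x,y)\to x=y$ for all $n$. Then $X$ is a model, with $D_n=\neg E_n$ and $P=\emptyset$. Map it to a monster by Fact \ref{fact:pc}(i), and suppose that $(b_u)_{u\in X}$ is indiscernible and EM-based on the image. By Fact \ref{fact:pc}(ii) every element satisfies $\exists z(P(z)\wedge E_n(x,z))$ for some $n$, and by indiscernibility one $n$ works for all $b_u$. Take $u,v$ with $E_{n+1}(u,v)$ and $D_n(u,v)$. The witnesses $z$ for $b_u$ and $b_v$ are $E_{n+1}$-related, hence equal. So $E_n(b_u,b_v)$, contradicting $D_n(b_u,b_v)$.
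\end{example}

\section{The hypergraph modelling theorem}
We first treat structures without forbidden configurations. The argument is modelled on Shelah's forcing proof of induced partition theorems \cite{She89}, but it takes place in ZFC: a maximal set of instructions plays the role of a name.

\begin{proposition}\label{prop:labels}
Fix non-empty sets $\Lambda_1,\Lambda_2,\dots$. Let $\K$ be the class of linear orders in which each non-empty finite subset $t$ carries a label from $\Lambda_{|t|}$. Then every shape is greedy Ramsey in $\K$.
\end{proposition}
\begin{proof}
Fix a rule with colours $\Psi$ for the shape $\Delta$ of an $n$-element set. Choose an infinite $\mu$, at least as large as $\Psi$ and every $\Lambda_k$, with $\mu\to(\omega)^n_{|\Psi|}$. Put $\nu=2^\mu$ and choose $\lambda\to(\mu)^{n+1}_\nu$.

A \emph{condition} labels at most $\mu$ finite subsets of $\lambda$. It \emph{lives on} $S$ if it only labels subsets of $S$. The letter $J$ ranges over total labellings of $\lambda$, which are members of $\K$. For $s\in[\lambda]^n$ let $\Delta_s$ be the condition living on $s$ that gives $s$ the shape $\Delta$. An \emph{instruction} is a triple $(q,s,\gamma)$ where $q\supseteq\Delta_s$ is a condition and $\gamma\in\Psi$. By Zorn's lemma there is a maximal set $N$ of instructions such that
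\[
c_J=\{(s,\gamma):(q,s,\gamma)\in N\text{ for some }q\subseteq J\}
\]
is a legal colouring of $J$ for every $J$.

\emph{Claim.} For every condition $q\supseteq\Delta_s$ there is $(q',s,\gamma)\in N$ with $q'\supseteq q$.

Suppose not. If $(q',s,\gamma)\in N$ with $q'$ compatible with $q$, then we could add $(q\cup q',s,\gamma)$ to $N$ without changing any $c_J$. So $c_J$ is undefined at $s$ whenever $J\supseteq q$. Now let $q'\supseteq q$ and $\gamma\in\Psi$. We cannot add $(q',s,\gamma)$ to $N$, so for some $J\supseteq q'$ the colouring $c_J\cup\{(s,\gamma)\}$ is illegal on a finite set $F$. Enlarge $q'$ within $J$ so that it labels all subsets of $F$ and contains the conditions of finitely many instructions that produce $c_J$ on $F$. For every $J'$ extending the enlarged condition, $c_{J'}\cup\{(s,\gamma)\}$ is illegal. Do this for all $\gamma$ in turn, taking unions at limits. Any total labelling that extends the result contradicts (R4), which proves the claim.

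At most $\nu^\mu=\nu$ conditions live on a set of size $\nu$. Closing off in $\mu^+$ steps, we therefore find for each $s\in[\lambda]^n$ a set $S_s=\{f_\xi(s):\xi<\nu\}\supseteq s$ such that in the claim, if $q$ lives on $S_s$, then $q'$ can be chosen to live on $S_s$. Colour $t=\{t_0<\dots<t_n\}\subseteq\lambda$ by some $(i,\xi)$ with $t_i=f_\xi(t\setminus\{t_i\})$ if there is one, and by $*$ otherwise. Let $H$ be homogeneous of size $\mu$. It has two $(n+1)$-element subsets that differ only in place $i$, so its colour is not $(i,\xi)$. Hence $S_s\cap H=s$ for all $s\in[H]^n$.

We now build a condition $r$ that labels no subset of $H$, and instructions $(q_s,s,\gamma_s)\in N$ with $q_s\subseteq r\cup\Delta_s$ for all $s\in[H]^n$. Start with $r=\emptyset$ and treat the $\mu$ sets $s$ in turn. At step $s$, apply the claim to the union of $\Delta_s$ and the part of $r$ that lives on $S_s$, obtaining $q_s$ that lives on $S_s$. Then $q_s$ is compatible with $r$, and $q_s\setminus\Delta_s$ labels no subset of $H$. Add $q_s\setminus\Delta_s$ to $r$.

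Take an infinite $H_0\subseteq H$ on which $\gamma_s$ has a constant value $\gamma$. Any finite $B\in\K$ can be placed on a subset of $H_0$, and its labelling together with $r$ extends to some $J$. For $s\in\Delta(B)$ we have $q_s\subseteq J$, so $c_J(s)=\gamma$. Thus $\gamma$ is good.
\end{proof}

\begin{definition}\label{def:obstacles}
Fix a relational language $L$ without nullary symbols. A \emph{partial structure} is a linearly ordered $L$-structure with a graph on the same set, such that the entries of each tuple in an $L$-relation form a clique. We identify ordered $L$-structures with the \emph{complete} partial structures, those whose graph is complete. A \emph{morphism} is a map that restricts to an embedding on each clique. A \emph{free amalgam} is a union over a common substructure with no new edges or $L$-relations, and with any linear order that extends the given ones.

Let $\cA$ be a class of finite partial structures. We say that $X$ \emph{maps to $\cA$} if it has a morphism to a member of $\cA$. We say that $\cA$ \emph{amalgamates over cliques} if, whenever a complete (possibly empty) structure is embedded in $A_1,A_2\in\cA$, there are morphisms $A_1\to A\leftarrow A_2$ with $A\in\cA$ that agree on it. Let $\cC_0(\cA)$ be the class of all partial structures. For $m\geq1$, let $\cC_m(\cA)$ consist of those in which every finite clique and every subset of size at most $m$ maps to $\cA$. We say that $\cA$ has \emph{bounded obstacles} if for some $m\geq1$ every finite member of $\cC_m(\cA)$ maps to $\cA$.
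\end{definition}

This is a uniform variant of the local finiteness condition of \cite{HN}.

\begin{example}\label{ex:obstacles}
A Ne\v{s}et\v{r}il--R\"odl class consists of the finite ordered $L$-structures that omit a given set of finite structures, in each of which any two elements occur together in an $L$-relation. Here $m=1$ works: we just make the graph complete. For ordered metric spaces with non-zero distances in $\{1,\dots,d\}$ we can take $m=d$, using the shortest path metric truncated at $d$.
\end{example}

\begin{remark}\label{rem:retract}
Proposition \ref{prop:labels} also applies to shapes of cliques in the following two classes.
\begin{enumerate}
\item The class $\cC_0(\cA)$. It lies inside the class of all ordered $L$-structures with a graph.
\item The class $\cU_s$ of partial structures with a morphism to a fixed finite complete structure $s$, the fibres being named by predicates. The graph and the morphism determine the $L$-relations. So $\cU_s$ consists of the ordered graphs with a map to $s$ that is strictly increasing on each edge. It lies inside the class of all ordered graphs with a map to $s$.
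\end{enumerate}
In both cases the larger class is of the form in Proposition \ref{prop:labels}. Deleting the offending tuples or edges retracts it onto the smaller class, preserves embeddings, and does not change the realisations of the shape. So a rule on the smaller class pulls back to a rule on the larger one, which has a good colour.
\end{remark}

The next proof adapts the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NR}, as iterated by Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}.

\begin{proposition}\label{prop:partite}
Suppose that $\cA$ amalgamates over cliques, and let $\Delta$ be the shape of a clique in a member of $\cA$. For every $m$, every rule for $\Delta$ on $\cC_m=\cC_m(\cA)$ has a colour that is good for all complete members of $\cA$.
\end{proposition}
\begin{proof}
The case $m=0$ is Remark \ref{rem:retract}(i). Assume the statement for $m$ and fix a rule on $\cC_{m+1}$. A \emph{picture} over $D\in\cC_m$ is a finite $G\in\cC_{m+1}$ with a morphism $\pi:G\to D$. Call a colouring $c$ of $D$ \emph{admissible} if $c\circ\pi$ is legal for every picture over $D$. A complete member of $\cA$ is a picture over itself. So by the induction hypothesis it suffices to show that admissibility is a rule on $\cC_m$. Only (R4) needs an argument.

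Let $c$ be admissible on $D$ and undefined at $s\in\Delta(D)$. In any $U\in\cU_s$ the tuples in $\Delta(U)$ are the cliques that map onto $s$. Call a colouring $d$ of $U$ \emph{compatible} if $(c\circ\pi)\cup(d\circ g)$ is legal on $G$ for every picture $(G,\pi)$ over $D$ and every embedding $g:\pi^{-1}(s)\to U$ in $\cU_s$. Suppose that compatibility is a rule. Then it has a good colour $\gamma$ by Remark \ref{rem:retract}(ii), and taking $g$ to be the identity shows that $c\cup\{(s,\gamma)\}$ is admissible. Again (R1)--(R3) are clear, so it remains to prove (R4) for compatibility.

Given $U$, form $W$ by freely amalgamating to $U$ a copy of $G$ along $g$, for every $(G,\pi,g)$ as above up to isomorphism. Each clique of $W$ lies in $U$ or in one of the copies. So the given morphisms combine to a morphism $\pi_W:W\to D$ with $\pi_W^{-1}(s)=U$.

We check that $W\in\cC_{m+1}$. Finite subsets of $U$ map to $s$ and thus to $\cA$, and the copies are in $\cC_{m+1}$. This leaves the sets $X$ with $|X|\leq m+1$ that meet $G\setminus U$ for some copy $G$ but are not contained in $G$. Put $X_1=X\cap G$ and $X_2=X\setminus(G\setminus U)$. Both are non-empty of size at most $m$, each clique of $X$ lies in one of them, and $X_1\cap X_2\subseteq U$. As $D\in\cC_m$, there are morphisms $\pi_W(X_i)\to A_i\in\cA$. They are embeddings on the clique $\pi_W(X_1\cap X_2)\subseteq s$. Amalgamating $A_1$ and $A_2$ over this clique shows that $X$ maps to $\cA$.

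Now $d$ is compatible iff $(c\circ\pi_W)\cup d$ is legal on $W$. From right to left this is (R2). From left to right it is (R3), since each finite substructure of $W$ is a picture. So (R4) for the original rule gives (R4) for compatibility.
\end{proof}

\begin{repeated}{thm:hyper}
If the age of an ordered relational structure $I$ is an amalgamation class with bounded obstacles, then $I$ has the modelling property in every positive theory.
\end{repeated}
\begin{proof}
Let $\cA$ be the age, with bound $m$. Let $p$ be a maximal consistent scheme, and view the shapes of $I$ as shapes of cliques. Every finite part of any $J\in\cC_m(\cA)$ has a morphism to $I$, so $p[J]$ is consistent. Hence, for each shape $\Delta$ of $I$, the definition in the proof of Lemma \ref{lem:maximal} gives a rule on all of $\cC_m(\cA)$. By Proposition \ref{prop:partite} some type $q$ is good for every member of $\cA$, and thus for $I$. By maximality $\{\Delta\}\times q\subseteq p$. So every realisation of $p[I]$ is indiscernible.
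\end{proof}

\section{The Ramsey property}
\begin{definition}
We say that $I$ has the \emph{Ramsey property} if for every shape $\Delta$, every map $\Delta(I)\to2$ and every finite $B\subseteq I$ there is a copy $B'$ of $B$ in $I$ such that the map is constant on $\Delta(B')$.
\end{definition}

For ordered relational $I$ this says, by compactness, that the age of $I$ is a Ramsey class. For Hausdorff theories the first-order argument \cite{Sco,MP} still works.

\begin{proposition}\label{prop:hausdorff}
An indexing structure has the Ramsey property iff it has the modelling property in every Hausdorff theory.
\end{proposition}
\begin{proof}
Let $I$ be Ramsey, let $p$ be a maximal consistent scheme over $C$, and let $(b_i)_{i\in I}$ realise $p[I]$. If $b_s\not\equiv_C b_t$ with $s,t\in\Delta(I)$, take $\phi$ false of $b_s$ and $\phi'$ false of $b_t$ such that $\phi\vee\phi'$ always holds. Each finite $B\subseteq I$ has a copy on which one of the two formulas holds throughout. The finite subsets are directed, so the same formula works for all $B$. By maximality it belongs to $p$, a contradiction.

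Conversely, expand $I$ by the $R_\Gamma$ and by a predicate for a given map $\Delta(I)\to2$. The Morleyisation of its first-order theory is Hausdorff. Modelling $(i)_{i\in I}$ gives a monochromatic copy of each finite $B$ in an elementary extension, and hence in $I$.
\end{proof}

\begin{repeated}{thm:counter}
There are indexing structures with the Ramsey property that fail the modelling property in some positive theory $T$. We can arrange either one of the following: (i) the indexing structure has a finite relational language; (ii) $T$ is thick.
\end{repeated}

For (i) we use two trees that share their levels but grow in opposite directions. No infinite set of levels is then well-ordered for both.

\begin{proof}[Proof of (i)]
Let $X$ be the set of finitely supported functions $\omega\to\omega$, and view each $\omega^N$ as a subset of $X$. For distinct $x,x'\in X$ let $\delta_1(x,x')$ be the first and $\delta_2(x,x')$ the last place where they differ. Put $x<_i x'$ if $x$ has the smaller value at $\delta_i(x,x')$. Let $I=X\times X$, writing $u=(u_1,u_2)$. For $i,j\in\{1,2\}$ we give $I$ the binary relation $u_i<_i v_i$ and the $4$-ary relation ``$\delta_i(u_i,u_i')<\delta_j(v_j,v_j')$, both being defined''.

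\emph{The Ramsey property.} The \emph{levels} of a tuple are the values $\delta_i(u_i,v_i)$ for its entries $u,v$. All tuples of a given shape $\Delta$ have the same number $k$ of levels. Fix a map $\Delta(I)\to2$. We may assume $B=b^l\times b^l$ with $b,l<\omega$ and $l\geq k$. Choose a finite $N\to(l)^k_2$. A tuple in $\omega^N\times\omega^N$ is a finite list of numbers. By Ramsey's theorem there is an infinite $H\subseteq\omega$ such that the colour of a tuple in $\Delta(H^N\times H^N)$ depends only on the order type of this list.

Label the non-empty initial segments of members of $b^N$ by elements of $H$, strictly increasingly in the lexicographic order. Let $f_1(x)(m)$ be the label of $(x(0),\dots,x(m))$. Using a second such labelling with larger values, let $f_2(y)(m)$ be the label of $(y(N-1),\dots,y(m))$. Then $f_i$ preserves $\delta_i$ and $<_i$, so $f=f_1\times f_2$ embeds $b^N\times b^N$ in $H^N\times H^N$. The order type of the list $f(s)$ is determined by the values of the $\delta_i$ and the orders $<_i$ on $s$. So for $s$ of shape $\Delta$ the colour of $f(s)$ depends only on the set of levels of $s$. Choose an $l$-element set $Q\subseteq N$ that is homogeneous for this colouring of level sets. The pairs in $b^N\times b^N$ that are supported on $Q$ form a copy of $B$, and its image under $f$ is monochromatic.

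\emph{The theory.} In the language $\{0,+,\neq,P\}$, let $T_0$ describe an $\mathbb F_2$-vector space with inequality and a linearly independent subset $P$. Let $V$ have basis $(e_{k,i,j})_{k\geq0,\,i,j\geq1}$, and put $e_{k,i,j}=0$ if $ij=0$. Embed $V$, with $P=\emptyset$, in a monster $\MM$ as in Fact \ref{fact:pc}(i). By Fact \ref{fact:pc}(ii), $P(\MM)$ is a basis of $\MM$. So we can identify vectors with finite subsets of $P(\MM)$, and the size of a vector is determined by its type. Put
\[
a_{x,y}=\sum_k e_{k,x(k),y(k)}.
\]
Place $k$ makes a non-zero contribution to $a_{x,y}+a_{x',y}+a_{x,y'}+a_{x',y'}$ exactly when $x(k)\neq x'(k)$ and $y(k)\neq y'(k)$. So for $x\neq x'$ and $y\neq y'$ this sum is
\begin{equation}\label{eq:rect}
\text{zero if }\delta_1(x,x')>\delta_2(y,y'),\qquad\text{non-zero if }\delta_1(x,x')=\delta_2(y,y').
\end{equation}

\emph{Failure of modelling.} Suppose that $(b_{x,y})$ is indiscernible and EM-based on $(a_{x,y})$. Then it also satisfies \eqref{eq:rect}. Fix $y$. By indiscernibility the sets $b_{x,y}$ all have the same size, as do the sets $b_{x,y}+b_{x',y}$ for $x\neq x'$. So all the intersections $b_{x,y}\cap b_{x',y}$ have the same size $t$. Some infinite subfamily is a sunflower, with kernel $K$ of size $t$. Any other member misses one of its petals and therefore contains $K$. So all the intersections equal $K$. Thus each $e\in P(\MM)$ lies in $b_{x,y}$ either for all $x$ or for at most one $x$. The same holds with the roles of $x$ and $y$ exchanged.

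For $i<2$ put $X_i=\{\sq{0,i,m}:m<\omega\}$ and $Y_i=\{\sq{m,i,0}:m<\omega\}$. For $x\in X_0$, $x'\in X_1$, $y\in Y_0$ and $y'\in Y_1$ consider
\[
v=b_{x,y}+b_{x',y}+b_{x,y'}+b_{x',y'}.
\]
The second part of \eqref{eq:rect} gives $v\neq0$. By the first part, changing one of the four indices within its set does not change $v$. So $v$ is independent of these choices. Fix $e\in v$, and call $x$ \emph{full} if $e\in b_{x,y}$ for all $y$. If two different $x$ are full, then $e$ lies in every $b_{x,y}$ and cancels in $v$. Otherwise we can choose $x,x'$ that are not full, and then $y,y'$ such that $e$ lies in none of the four summands. Either way $e\notin v$, a contradiction.
\end{proof}

The construction for (ii) is inspired by Taylor's atomic compact graph of infinite chromatic number \cite{Tay}. We use that graphs of bounded tree-width are uniformly quasi-wide.

\begin{fact}[{\cite{NOM}}]\label{fact:wide}
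For all $w,d<\omega$ there is $r<\omega$ such that for all $n<\omega$ there is $m<\omega$ with the following property. Among any $m$ vertices of a finite graph of tree-width less than $w$ there are $n$ that are pairwise at distance greater than $d$ after deleting at most $r$ other vertices of the graph.
\end{fact}

Let $B$ be a finite ordered structure in a finite relational language that contains a binary relation $E$. A \emph{tree amalgam} of $B$ is obtained by placing a copy of $B$ at each vertex of a finite tree, and freely amalgamating adjacent copies along isomorphisms between substructures. It is a partial structure of tree-width less than $|B|$, and each of its cliques lies in one of the copies. So the class $\cA_B$ of tree amalgams amalgamates over cliques.

For a set $\cO$ of finite digraphs, call $B$ \emph{$\cO$-safe} if no member of $\cO$ has a homomorphism to the $E$-reduct of a tree amalgam of $B$. For a finite digraph $H$ with two distinguished vertices $x\neq y$, let $H^\circ$ be $H$ with $x$ and $y$ identified. Let $K_m[H]$ be obtained from vertices $z_1,\dots,z_m$ by attaching, for each $i<j$, a copy of $H$ with $x=z_i$ and $y=z_j$.

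\begin{lemma}\label{lem:safe}
Let $\cO$ be finite and let $B$ be $\cO$-safe.
\begin{enumerate}
\item If some member of $\cO$ has a homomorphism to $H^\circ$, then $B$ is $(\cO\cup\{K_m[H]\})$-safe for some $m$.
\item For every shape $\Delta$ realised in $B$ there is an $\cO$-safe $B'\supseteq B$ such that every map $\Delta(B')\to2$ has a monochromatic copy of $B$. Here $B'$ may have finitely many new relations, which are empty on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply Fact \ref{fact:wide} with $w=|B|$ and $d=|H|$ to get $r$. Up to equivalence there are finitely many positive $E$-formulas in one free variable with at most $|H|$ quantifiers and $r$ parameters. Let $n$ exceed the number of sets of such formulas, and take the corresponding $m$.

Suppose that $K_m[H]$ has a homomorphism to some $A\in\cA_B$, with $z_i\mapsto a_i$. There is no homomorphism $H^\circ\to A$, so the $a_i$ are distinct. We thus find $S\subseteq A$ and $i<j$ such that $a_i,a_j\notin S$ are at distance greater than $|H|$ in $A\setminus S$ and satisfy the same formulas of the above kind over $S$. Let $h:H\to A$ be the homomorphism with $h(x)=a_i$ and $h(y)=a_j$, and let $Y$ be the connected component of $y$ in $H\setminus h^{-1}(S)$. Then $x\notin Y$. The formula that describes $Y$ and its edges to $h^{-1}(S)$ holds of $a_j$, and hence of $a_i$. So we can redefine $h$ on $Y$ to get a homomorphism with $h(y)=a_i=h(x)$. This gives $H^\circ\to A$, a contradiction.

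(ii) Let $m\geq1$ bound the sizes of the members of $\cO$, and write $\cC_m=\cC_m(\cA_B)$. Call a total $2$-colouring \emph{bad} if it has no monochromatic copy of $B$. Some finite $D\in\cC_m$ has no bad colouring. Otherwise, by compactness, the colourings that extend to a bad one would form a rule on $\cC_m$ with no colour good for $B$, contradicting Proposition \ref{prop:partite}.

In particular $D$ contains a copy of $B$, which we identify with $B$. To form $B'$, add for each non-clique of $D$ a new relation that holds only of its increasing enumeration, and then make the graph complete. Every isomorphism between substructures of $B'$ is either an identity map or an isomorphism between cliques of $D$. So $B'$ and $D$ have the same copies of $B$ and the same realisations of $\Delta$, and the partition property follows.

In a tree amalgam of $B'$, completely identify any two adjacent copies that are glued along an identity map. This gives an $E$-homomorphism to a structure built from copies of $D$ by free amalgams over cliques. The class $\cC_m$ is closed under such amalgams: for a set of size at most $m$, map its two sides to $\cA_B$ and amalgamate over their intersection. So a homomorphism from a member of $\cO$ to a tree amalgam of $B'$ would give one to a tree amalgam of $B$. Hence $B'$ is $\cO$-safe.
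\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(ii)]
Let $B_0$ be a single edge $E(u,v)$ with $u<v$, and let $\cO_0$ consist of a loop. Use Lemma \ref{lem:safe} to build $B_0\subseteq B_1\subseteq\dots$ and finite sets $\cO_0\subseteq\cO_1\subseteq\dots$ such that $B_n$ is $\cO_n$-safe. There are countably many $H$, and countably many shapes appear. So we can arrange that each of them, once the lemma applies to it, is treated infinitely often. Put $I=\bigcup B_n$ and $\cO=\bigcup\cO_n$. Then $I$ has the Ramsey property, and $u$ and $v$ have the same shape.

Let $T_0$ say that no member of $\cO$ has a homomorphism to the structure. Then $(I,E)\models T_0$, and we map it to a monster $\MM$ of some $T\supseteq T_0$ as in Fact \ref{fact:pc}(i). Distinct $a,b\in\MM$ satisfy a negation of $x=y$, and they do so in a finite substructure $H$, in which we distinguish $a$ and $b$. Then $H^\circ\not\models T_0$, so $K_m[H]\in\cO$ for some $m$.

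If $|\MM|>2^{\aleph_0}$, then Erd\H{o}s--Rado gives an infinite sequence in which all increasing pairs yield the same $H$ up to isomorphism. Every $K_m[H]$ then has a homomorphism to $\MM$, which is impossible. So $\MM$ is small. As indiscernible sequences can be stretched, they are all constant, and therefore $T$ is thick.

Finally, suppose that $(b_i)_{i\in I}$ is indiscernible over $C=\MM$ and EM-based on the image of $I$. Then $b_u=b_v$ and $E(b_u,b_v)$, so $\MM$ has a loop, a contradiction.
\end{proof}

\begin{remark}
We do not know whether (i) and (ii) can be arranged simultaneously. Nor do we know whether the converse in Theorem \ref{thm:greedy} needs its finiteness assumption.
\end{remark}

\section{An application: \texorpdfstring{$\TP_1$ and $\TP_2$}{TP1 and TP2}}
Given $\phi(x,y)$ and a family $(a_i)_{i\in I}$, call $Z\subseteq I$ \emph{consistent} if $\{\phi(x,a_i):i\in Z\}$ is consistent.

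\begin{definition}[{\cite[Section 4]{DGK}}]
Each of the following properties of $\phi(x,y)$ asks for a family of parameters and a negation $\psi(y_1,\dots,y_k)$ of $\exists x\bigwedge_{i=1}^k\phi(x,y_i)$, where $k\geq2$.
\begin{itemize}
\item $k$-$\TP$: a tree $(a_\eta)_{\eta\in\omega^{<\omega}}$ in which branches are consistent and $\psi$ holds of each increasing $k$-tuple of immediate successors of a node.
\item $\TP_1$ (with $k=2$): a tree $(a_\eta)_{\eta\in\omega^{<\omega}}$ in which branches are consistent and $\psi$ holds of each incomparable pair.
\item $k$-$\TP_2$: an array $(a_{i,j})_{i,j<\omega}$ in which each choice of one entry from every row is consistent and $\psi$ holds of each increasing $k$-tuple in a row.
\end{itemize}
A theory has such a property if some formula does, and $\TP$ means $k$-$\TP$ for some $k$.
\end{definition}

\begin{repeated}{thm:tp}
Let $T$ be any positive theory. If $\phi(x,y)$ has $k$-$\TP_2$ then some conjunction of instances of $\phi$ has $2$-$\TP_2$. Furthermore, $T$ has $\TP$ iff it has $\TP_1$ or $2$-$\TP_2$.
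\end{repeated}
\begin{proof}
The proof of the first statement in \cite[Section 6]{Kam} uses thickness only to invoke array modelling. So by Theorem \ref{thm:trees} it applies to every $T$. That $\TP_1$ and $2$-$\TP_2$ each imply $\TP$ is part of \cite[Theorem 1.1]{DGK}. It remains to show that if $\phi$ has $k$-$\TP$, witnessed by $\psi$, but does not have $k$-$\TP_2$, then $T$ has $\TP_1$. We adapt the first-order arguments of \cite{She90,KK,KKS}.

Let $\theta$ be as in Fact \ref{fact:basing}. By compactness there is $(a_\eta)_{\eta\in\omega^{<\theta}}$ in which chains are consistent and $\psi$ holds of increasing $k$-tuples of immediate successors. Indeed, any finite part of these requirements is met in the original tree after restricting all nodes to a suitable finite set of coordinates. The requirements are preserved by EM-basing of s-trees, so by Theorem \ref{thm:trees} we may take the tree to be s-indiscernible.

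As $\phi$ does not have $k$-$\TP_2$, compactness gives $N$ such that no array with $N$ rows satisfies the two conditions for $k$-$\TP_2$ with this $\psi$. If $\nu_1,\dots,\nu_N$ are pairwise incomparable, then the s-shape of $(\nu_i\cat\sq{j_i})_{i\leq N}$ does not depend on the $j_i$. Considering the array $(a_{\nu_i\cat\sq j})_{i,j}$, we see that $\{\nu_i\cat\sq0:i\leq N\}$ is inconsistent.

Let $h(\eta)$ be the node of length $2\cdot\ell(\eta)$ with $h(\eta)(2\beta)=0$ and $h(\eta)(2\beta+1)=\eta(\beta)$. The map $\eta\mapsto h(\eta)\cat\sq0$ preserves $\unlhd$, $\wedge$ and $<_\lex$, and it sends level $\beta$ to level $2\beta+1$. So the tree $a'_\eta=a_{h(\eta)\cat\sq0}$ is s-indiscernible, its chains are consistent, and its antichains of size $N$ are inconsistent. By Fact \ref{fact:basing} there is an str$_0$-indiscernible $(b_\eta)_{\eta\in\omega^{<\omega}}$ that is str$_0$-based on it. Basing preserves complete types, so this tree also has consistent chains and inconsistent antichains of size $N$.

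Let $n$ be maximal such that $\{\nu_i\cat\sq0^l:1\le i\leq n,\ l<\omega\}$ is consistent for some antichain $\nu_1,\dots,\nu_n$ in this tree. Then $1\leq n<N$. The corresponding set for the antichain $\nu_1,\dots,\nu_{n-1},\nu_n\cat\sq0,\nu_n\cat\sq1$ is inconsistent, and for some $m<\omega$ this is already so with $l<m$. For $\sigma\unrhd\nu_n$ let $e(\sigma)$ list the $b_{\nu_i\cat\sq0^l}$ for $i<n$ and $l<m$, followed by the $b_{\sigma\cat\sq0^l}$ for $l<m$. Let $\phi'(x,z)$ be the matching conjunction of instances of $\phi$. Put
\[
t(\emptyset)=\nu_n,\qquad t(\eta\cat\sq j)=t(\eta)\cat\sq0^m\cat\sq j,\qquad e_\eta=e(t(\eta)).
\]
Along a branch, the nodes $t(\eta)\cat\sq0^l$ with $l<m$ form a chain above $\nu_n$. Each finite part of it has the same str$_0$-shape, over the nodes $\nu_i\cat\sq0^l$ with $i<n$, as a part of the chain $(\nu_n\cat\sq0^l)_{l<\omega}$. So branches of $(e_\eta)$ are consistent for $\phi'$.

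If $\eta<_\lex\eta'$ are incomparable, then str$_0$-indiscernibility gives
\[
e_\eta e_{\eta'}\equiv e(\nu_n\cat\sq0)\,e(\nu_n\cat\sq1).
\]
The pair on the right satisfies a negation $\chi(z_1,z_2)$ of $\exists x(\phi'(x,z_1)\wedge\phi'(x,z_2))$. So $(e_\eta)$ and $\chi(z_1,z_2)\vee\chi(z_2,z_1)$ witness $\TP_1$ for $\phi'$.
\end{proof}

\end{document}
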